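\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\tC}{\tilde C}
\newcommand{\Virr}{V_{irr}(d;d_1,\ldots,d_r;k)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp smoothness criterion]{A sharp smoothness criterion for families of nodal curves on the blown--up plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

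\begin{abstract}
Let $\P^2_r$ be the blow--up of the plane at $r$ very general points. We prove that the variety of irreducible nodal curves of geometric genus $g$ in $|dE_0-\sum d_iE_i|$ is everywhere smooth of the expected dimension if $g\geq d\sqrt{\frac16\sum(d_i+8)^2}$, and that the constant $\frac16$ cannot be lowered. When $\sum d_i^2=o(d^2)$, this allows $(\frac12-o(1))d^2$ nodes, twice as many as Bogomolov instability can reach. Some restriction on the number of nodes is necessary: for every $r\geq10$, each ample class of positive canonical degree has a multiple with a singular Severi variety.
\end{abstract}

\maketitle

\section*{Introduction}

Let $D$ be a divisor on a smooth rational surface. How many nodes can be imposed on the irreducible curves of $|D|$ before the resulting family ceases to be {\em T--smooth}, that is, smooth of the expected dimension? In the plane there is no restriction, by a theorem of F.~Severi \cite{Sev}. We study the question on the plane blown up at $r$ very general points, for the variety $V=\Virr$ of irreducible curves $C\in|dE_0-\sum d_iE_i|$ with $k$ nodes and no other singularities. Severi's argument applies as long as $K\cdot C<0$, that is, $\sum d_i<3d$ (A.~Tannenbaum \cite{Tan}). Apart from the cubic through nine points, this covers all curves for $r\leq9$.

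For $r\geq10$, G.-M.~Greuel, C.~Lossen and E.~Shustin proved (\cite{GLS2}, Theorem 1) that $V$ is T--smooth if
\begin{align}
[\sqrt{2k}\,]&<\frac d2+3-\frac{\sqrt2}{2}\sqrt{\textstyle\sum(d_i+2)^2},\label{old1}\\
[\sqrt{2k}\,]&<d+3-\sqrt2\,\sqrt{2+\textstyle\sum(d_i+2)(d_i+1)}.\label{old2}
\end{align}
This allows at most $d^2/8+O(d)$ nodes. L.~Chiantini and E.~Sernesi \cite{ChS} brought Bogomolov instability into the subject, and their method was developed in \cite{GLS1,Fla,Kei}. Besides positivity assumptions, it needs
\begin{equation}\label{bog}
4k<(C-K)^2=(d+3)^2-\textstyle\sum(d_i+1)^2 .
\end{equation}
The Castelnuovo function leads to the same coefficient of $k$: plane curves with $k$ nodes and unassigned ordinary points of multiplicities $d_i\geq3$ form a T--smooth family if $4k+2\sum d_i^2\leq(d+3)^2$ (\cite{GLS3,Kei}). So these criteria stop at about half of the arithmetic genus. On a quintic surface in $\P^3$ this is the true limit \cite{ChS}.

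We show that the blown--up plane behaves differently. In section 1 we prove that $V$ is T--smooth whenever
\begin{equation}\label{new}
k\;\leq\;\frac{(d-1)(d-2)}2-\sum_{i=1}^r\frac{d_i(d_i-1)}2-d\,\sqrt{\frac16\sum_{i=1}^r(d_i+8)^2},
\end{equation}
together with a finer version of this bound (Theorem \ref{A}). For instance, if $d=r=1000$ and all $d_i=4$, the arithmetic genus is $492501$. Conditions (\ref{old1}) and (\ref{bog}) stop at $k=68080$ and $k=245252$, while Theorem \ref{A} reaches $k=391000$. We also show that (\ref{old1}) can be deleted from the theorem of \cite{GLS2} (Theorem \ref{B}).

In section 2 we construct singular Severi varieties for every $r\geq10$ (Theorem \ref{C}). To our knowledge no such examples were known for general points. In section 3 we show that the constant $\frac16$ in (\ref{new}) is optimal. More precisely, Theorem \ref{D} determines the largest genus of an obstructed curve asymptotically, for large equal multiplicities $m$ in the whole range $\sqrt r\ll d/m<r/3$. We do not determine the threshold when $\sum d_i^2$ is comparable to $d^2$, and there (\ref{bog}) can be less restrictive than our conditions.

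An obstruction is a section of $K$ on the normalization of $C$, so it lifts $C$ to a threefold. We estimate the genus of the lifted curve by adapting the classical treatment of space curves: Castelnuovo's method, uniform position and Laudal's lemma (\cite{GrP,Ha1,Lau}). The constant $\frac16$ comes from a residue identity, which holds because the blown--up points can move.

\section*{Notation and terminology}

We work over $\C$ and keep the basic notation of \cite{GLS2}.
\begin{itemize}
\item $X=\P^2_r$ --- the blow--up of $\P^2$ at very general points $p_1,\ldots,p_r$ (the $r$--tuple avoids a countable union of proper closed subsets).
\item $E_0$ --- the pull--back of a line to $X$; on other varieties over $\P^2$ we write $H$.
\item $E_i$ --- the exceptional curve over $p_i$; $E=\sum_{i=1}^r E_i$, and $K=-3E_0+E$.
\item $V=\Virr$ --- the scheme of irreducible curves in $|dE_0-\sum d_iE_i|$ whose singularities are exactly $k$ nodes. Here $d,d_i\geq1$, and $V$ may be empty.
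\item $g=\frac12(d-1)(d-2)-\frac12\sum d_i(d_i-1)-k$ --- the geometric genus of $C\in V$.
\item $v=g-1-K\cdot C$ --- the expected dimension of $V$.
\item $\varphi:\tC\to X$ --- the normalization of $C$. We call $C$ {\em obstructed} if $H^0(\tC,\varphi^*K)\neq0$.
\item $\overline{\kl}$ --- the $\P^1$--bundle compactifying the total space of a line bundle $\kl$. In homogeneous fibre coordinates $(u:z)$, the quotient $u/z$ is the tautological section of $\kl$.
\end{itemize}

\section{Smoothness}

\subsection{Formulation of the result}
Put
$$M=\sum_{i=1}^rd_i,\qquad R=\sqrt{\frac16\sum_{i=1}^r(d_i+2)^2}.$$

\begin{theorem}[Smoothness Theorem A]\label{A}
The variety $\Virr$ is T--smooth if
\begin{equation}\label{main}
g\;\geq\;d\,\sqrt{\frac16\sum_{i=1}^r(d_i+8)^2}.
\end{equation}
If $R\leq d\leq M/3$, the same conclusion holds under the weaker condition
\begin{equation}\label{fine}
g\;\geq\;d\left(R\,\frac{2M-3d}{2M-3R}+\frac MR\right).
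\end{equation}
\end{theorem}

The second criterion is valid for arbitrary distinct points $p_i$.

\begin{theorem}[Smoothness Theorem B]\label{B}
Let $0\leq h<d$ be an integer such that $k\leq h(h+3)/2$ and
$$H^1\Big(X,(d-h)E_0-\sum(d_i+1)E_i\Big)=0.$$
Then $\Virr$ is T--smooth. In particular, for general points, condition $(\ref{old2})$ alone implies T--smoothness.
\end{theorem}

\subsection{Obstructions}
We recall the deformation theory of nodal curves.

\begin{proposition}[\cite{Tan,GrK}; see also \cite{ChS}, \S1]\label{def}
Near $C$, the scheme $V$ is cut out of $|C|$ by $k$ equations. Its tangent space at $C$ is $H^0(\tC,\kn)$, where $\kn=\omega_{\tC}\otimes\varphi^*K^{-1}$. If $H^1(\tC,\kn)=0$, then $V$ is T--smooth at $C$ and the nodes of $C$ can be smoothed independently.
\end{proposition}

By Riemann--Roch and duality, the tangent space has dimension $v+h^0(\varphi^*K)$. Thus $V$ is T--smooth at $C$ exactly if $C$ is not obstructed. For a reducible nodal curve, $H^1(\tC,\kn)$ is a direct sum over the components. Hence Theorems \ref{A} and \ref{B} also apply to reducible curves, one component at a time.

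For the rest of this section let $C$ be obstructed, and fix $0\neq s\in H^0(\varphi^*K)$. We regard $w=1/s$ as a meromorphic section of $\ko_{\tC}(3H)$; in affine coordinates, $s=w^{-1}dx\wedge dy$. The divisor of zeros of $w$ has the form $\sum P_i$ with $0\leq P_i\leq\varphi^*E_i$. Its degree $M_0$ satisfies
$$3d\leq M_0\leq M.$$

\begin{lemma}\label{res}
For each $i$ and each germ $b\in\ko_{\P^2,p_i}$, the residues of $db/w$ at the points of $\tC$ over $p_i$ add up to zero.
\end{lemma}

\begin{proof}
As the points vary, the varieties $V$ form a family of finite type over an open subset of $(\P^2)^r$. Decompose its reduced total space into smooth locally closed pieces. By generic smoothness, each piece is submersive at all of its points lying over a very general $r$--tuple. So if we move $p_i$ along a line with velocity $(v_1,v_2)$ and keep the other points fixed, then $C$ follows in a family $C_t$ of curves with $k$ nodes. We normalize this family simultaneously.

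Let a dot denote the $t$--derivative at $t=0$ in a local trivialization of the family $\tC_t$. The expression $(\dot x\,dy-\dot y\,dx)\otimes\partial_x\wedge\partial_y$ depends neither on this trivialization nor on the coordinates on $\P^2$. Therefore
$$\Omega=(\dot x\,dy-\dot y\,dx)/w$$
is a meromorphic $1$--form on $\tC$, with poles only over the blown--up points. Near a point over $p_i$ we may write $x=tv_1+\xi$, $y=tv_2+\xi\eta$, where $\xi,\eta$ are coordinates on the blow--up (after interchanging $x$ and $y$, if necessary). Then
$$\dot x\,dy-\dot y\,dx=v_1dy-v_2dx+\xi(\dot\xi\,d\eta-\dot\eta\,d\xi),$$
and $\xi/w$ is holomorphic. The same computation with zero velocity shows that $\Omega$ is holomorphic over $p_j$ for $j\neq i$. The residue theorem now gives the assertion for $b=v_1y-v_2x$. Since $dx/w$ and $dy/w$ have at most simple poles, only the linear part of $b$ matters.
\end{proof}

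\subsection{The lifted curve}
The section $w$ maps $\tC$ birationally onto a curve $C'$ in the threefold $T=\overline{\ko_{\P^2}(3)}$. Each cubic form $f$ has a graph $S_f=\{w=f\}\cong\P^2$ in $T$. These surfaces form an open subset of a base--point--free system $|S|$, which embeds the total space of $\ko_{\P^2}(3)$. We have $H\cdot C'=d$ and $S\cdot C'=M_0$.

For general $f$, let $\Gamma=\Gamma_f\subset\P^2$ be the set $C'\cap S_f$ of $M_0$ points, and let $\sigma$ be the least degree of a curve containing it. The monodromy of a general hyperplane section of an integral curve is the full symmetric group (\cite{Ha1}; \cite{ACGH}, III.1). Hence $\Gamma$ is in {\em uniform position}: if $h_\Gamma$ is its Hilbert function, any $n$ of its points impose $\min\{n,h_\Gamma(j)\}$ conditions on curves of degree $j$. In particular,
\begin{equation}\label{upp}
\text{a curve of degree $j<\sigma$ contains at most $j(j+3)/2$ points of $\Gamma$.}
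\end{equation}

Consider the Castelnuovo function $c(i)=h_\Gamma(i)-h_\Gamma(i-1)$. It equals $i+1$ for $i<\sigma$ and is non--increasing for $i\geq\sigma-1$. For points in uniform position, once it has dropped below $\sigma$, it decreases strictly until it reaches $0$. Indeed, if $c(i)=c(i+1)=j$ with $0<j<\sigma\leq i$, then by Davis' theorem \cite{Dav} a curve of degree $j$ contains $\sum_l\min\{c(l),j\}$ points of $\Gamma$, which contradicts (\ref{upp}).

\begin{proposition}\label{cast}
For each integer $\nu$ with $1\leq\nu\leq\sigma$,
$$g\leq d\left(\frac{2M_0-3d}{2\nu}+\nu-1\right).$$
\end{proposition}

\begin{proof}
Suppose that $n\geq0$ and $h^1(\kj_\Gamma(n))>0$. Then $c(n+1)\geq1$, and so $c(i)\geq\min\{i+1,\nu,n+2-i\}$ for $0\leq i\leq n+1$. These minima add up to at least $\nu(n+3-\nu)$, as one sees by counting a $\nu\times(n+3-\nu)$ array along its antidiagonals. The last of them equals $1$, so $h_\Gamma(n)\geq\nu(n+3-\nu)-1$. With $M_1=M_0+\nu(\nu-1)$ we obtain, for all $n\geq0$,
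\begin{equation}\label{h1}
h^1(\kj_\Gamma(n))\leq\max\{0,\,M_1-\nu n\}.
\end{equation}

For $l,j\geq0$ the direct image of $\ko_T(3lH+jS)$ on $\P^2$ is $\bigoplus_{i=0}^j\ko(3l+3i)$. So this bundle has no higher cohomology, and
$$H^1(C',3lH+jS)\cong H^2(T,\kj_{C'}(3lH+jS)).$$
For $j\geq1$, the exact sequence
$$0\to\kj_{C'}(3lH+(j-1)S)\to\kj_{C'}(3lH+jS)\to\kj_\Gamma(3l+3j)\to0$$
therefore gives
$$h^1(C',3lH+(j-1)S)\leq h^1(C',3lH+jS)+h^1(\kj_\Gamma(3l+3j)).$$
The first term on the right vanishes for large $j$. Summing over $j$ and applying Riemann--Roch on $C'$, we find
$$g\leq p_a(C')\leq3ld+h^1(C',3lH)\leq3ld+\sum_{j>l}h^1(\kj_\Gamma(3j)).$$
Let $l$ be the number of $j\geq1$ with $M_1-3\nu j\geq3d$. The function $\psi(x)=\min\{3d,\max\{0,M_1-3\nu x\}\}$ is non--increasing, and $M_1\geq3d$. By (\ref{h1}),
$$g\leq\sum_{j\geq1}\psi(j)\leq\int_0^\infty\psi(x)\,dx=\frac{d\,(2M_1-3d)}{2\nu},$$
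which is the assertion.
\end{proof}

We now need a lower bound for $\sigma$. The following is a weighted version of Laudal's lemma \cite{Lau}.

\begin{lemma}\label{lift}
If $M_0>\sigma(\sigma+1)$, then $C'$ satisfies an equation $\Phi(x_0,x_1,x_2,w)=0$, where $\Phi$ is a polynomial not divisible by $w$ and homogeneous of degree $\sigma$ for the weights $(1,1,1,3)$.
\end{lemma}

\begin{proof}
By (\ref{upp}), a reducible or non--reduced curve of degree $\sigma$ contains at most $\sigma(\sigma+3)/2<M_0$ points of $\Gamma_f$. So a curve of degree $\sigma$ through $\Gamma_f$ is integral, and by B\'ezout's theorem it is unique. Let $\A$ be the space of cubic forms. For general $f$ this curve is then given by $\Psi(x,f)=0$, where $\Psi$ is an irreducible polynomial on $\C^3\times\A$, homogeneous of degree $\sigma$ in $x$.

Consider the affine bundle
$$ev:(\C^3\setminus0)\times\A\to(\C^3\setminus0)\times\C,\qquad(x,f)\mapsto(x,f(x)).$$
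Its target is a $\C^*$--bundle over the total space of $\ko_{\P^2}(3)$. The preimage $J$ of $C'$ in the source is irreducible, and its fibre over a general $f$ is the cone over $\Gamma_f$. Hence $\Psi$ vanishes on $J$.

Write the elements of $\A$ in variables $X_0,X_1,X_2$, and let $\partial_h$ be the derivative in the direction $h\in\A$. The vector fields
$$\theta=x_a\,\partial_{X_bq}-x_b\,\partial_{X_aq}\qquad(0\leq a,b\leq2,\ q\text{ a quadratic form})$$
are tangent to the fibres of $ev$ and span their tangent spaces. As $J$ is a union of fibres, $\theta\Psi$ vanishes on $J$. It has degree $\sigma+1$ in $x$. By B\'ezout's theorem it vanishes on the curve $\Psi(\cdot,f)=0$ for general $f$, so $\Psi$ divides $\theta\Psi$. Since $\theta$ lowers the degree in $f$, this forces $\theta\Psi=0$.

Thus $\Psi(x,f)=\Phi(x,f(x))$ for a regular function $\Phi$ on $(\C^3\setminus0)\times\C$, that is, for a polynomial. It has the stated homogeneity and vanishes on $C'$. If $w$ divided $\Phi$, the irreducibility of $\Psi$ would make $\Phi$ a constant multiple of $w$. But $w$ does not vanish identically on $C'$.
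\end{proof}

\begin{lemma}\label{local}
Let $\Phi$ be as in Lemma \ref{lift} and $b=\Phi(x,0)$. If $P_i\neq0$, then $b(p_i)=0$. If, in addition, the curve $b=0$ is smooth at $p_i$, then $\deg P_i\leq(d_i+2)/2$.
\end{lemma}

\begin{proof}
Write $\Phi=b+wG$ in affine coordinates. Near each point of $P_i$ we have $b=-wG$ on $\tC$. This gives $b(p_i)=0$ and $db/w=-G\,dw/w-dG$. At the other points over $p_i$ the form $db/w$ is holomorphic. By Lemma \ref{res}, $G(p_i,0)\deg P_i=0$, so $G(p_i,0)=0$.

If the curve $b=0$ is smooth at $p_i$, take local coordinates $x$ and $y=b$. At a point of $P_i$ let $a=\ord w$, and let $\mu=\min\{\ord x,\ord y\}$ be the multiplicity of $\varphi^*E_i$. Then $1\leq a\leq\mu$. Hence $\ord G\geq a$ and $\ord y\geq2a$.

If $\ord y=\mu$, we get $2a\leq\mu$. Otherwise the branch of $C$ passes through the origin of the chart $(x,y/x)$ of $X$. As $C$ is nodal, there are at most two such branches, and they are smooth. For each of them $\mu=1$ or $\ord y=\mu+1$, and in both cases $2a\leq\mu+1$. Summation gives $2\deg P_i\leq d_i+2$.
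\end{proof}

\begin{corollary}\label{sigma}
$M_0\leq R\,(\sigma+\frac32)$.
\end{corollary}

\begin{proof}
Since $(d_i+2)^2\geq8d_i$, we have $M_0\leq R^2$. So if $M_0\leq\sigma(\sigma+1)$, then $M_0\leq R\sqrt{\sigma(\sigma+1)}$ and we are done.

Otherwise Lemmas \ref{lift} and \ref{local} provide a curve $b=0$ of degree $\sigma$ through all $p_i$ with $P_i\neq0$. Suppose that it is smooth at $t_1$ of these points and singular at $t_2$ of them. By \cite{AlH}, if there is a plane curve of degree $\sigma$ singular at $t_2$ general points, then these points impose $3t_2$ independent conditions. The only exceptions are $(\sigma,t_2)=(2,2)$ and $(4,5)$, where the curve is unique. In all cases
$$2t_1+6t_2\leq(\sigma+1)(\sigma+2)<(\sigma+\tfrac32)^2.$$
By Lemma \ref{local} and Cauchy's inequality,
$$M_0=\sum\deg P_i\leq\sqrt6\,R\,\sqrt{t_1/4+t_2}\leq R\,(\sigma+\tfrac32),$$
as claimed.
\end{proof}

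\subsection{Proof of Smoothness Theorem A}
If $R>d$, then (\ref{main}) cannot hold, because $g<d^2$. So let $R\leq d$, and let $C\in V$ be obstructed. Then $M\geq M_0\geq3d$. Let $\nu$ be the least integer with $\nu\geq M_0/R-\frac32$. By Corollary \ref{sigma}, $2\leq\nu\leq\sigma$. Proposition \ref{cast} yields
$$g<d\left(R\,\frac{2M_0-3d}{2M_0-3R}+\frac{M_0}R\right)\leq d\left(R\,\frac{2M-3d}{2M-3R}+\frac MR\right)\leq d\Big(R+\frac MR\Big),$$
where the last two inequalities use $R\leq d$. Hence (\ref{fine}) fails. Moreover $M^2\leq6rR^2$, so
$$\Big(R+\frac MR\Big)^2\leq R^2+2M+6r=\frac16\sum(d_i^2+16d_i+40)\leq\frac16\sum(d_i+8)^2.$$
Hence (\ref{main}) fails as well.\qed

\subsection{Proof of Smoothness Theorem B}
Let $C\in V$ be obstructed. Choose a non--zero form $f$ of least degree $h'\geq0$ vanishing at the nodes of $C$ outside $E$. Then $h'\leq h<d$. If $\eta$ is an equation of $E$, then $f\eta$ vanishes at all nodes. So $f\eta s$ descends from $\tC$ to a non--zero section of $\ko_C(h'E_0+E+K)$, which again vanishes at all nodes.

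This section extends to $X$. Indeed, $H^1(X,h'E_0+E+K-C)$ is dual to $H^1(X,(d-h')E_0-\sum(d_i+1)E_i)$, which vanishes because $d-h'\geq d-h$. Since $h'E_0+E+K=(h'-3)E_0+2E$, the extension is $f'\eta^2$ with a non--zero form $f'$ of degree $h'-3$. This form vanishes at the nodes outside $E$, contrary to the choice of $f$.

For the last assertion take $h=[\sqrt{2k}\,]$, so that $k\leq h(h+3)/2$. Condition (\ref{old2}) gives $h<d$ and
$$\sum\frac{(d_i+1)(d_i+2)}2<\left[\frac{(d-h+3)^2}4\right].$$
For general points this inequality implies the required vanishing, by Hirschowitz's criterion \cite{Hir}.\qed

\section{Non--smoothness}

\subsection{Formulation of the result}
If $K\cdot D<0$, then all Severi varieties of all multiples of $D$ are T--smooth. This fails on every ample ray on the other side of the hyperplane $K^\perp$.

\begin{theorem}[Non--smoothness Theorem]\label{C}
Let $D$ be an ample divisor on $\P^2_r$ with $K\cdot D>0$. Then some system $|mD|$ contains an irreducible nodal curve at which the Severi variety is normal, of the expected dimension, and singular. Such divisors $D$ exist for every $r\geq10$.
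\end{theorem}

\subsection{Construction of nodal curves}
We shall use the following general position statement here and in section 3.

\begin{lemma}\label{proj}
Let $Y$ be a normal projective surface, $\pi:Y\dashrightarrow X$ a dominant rational map contracting no curve, and $L$ a big semi--ample line bundle on $Y$. Let $n$ be sufficiently large and divisible. Then a general $\tC\in|nL|$ is smooth and irreducible, and it avoids the curves of $L$--degree $0$ and any given finite set. Moreover, $\pi$ maps it birationally onto a nodal curve.
\end{lemma}

\begin{proof}
The first assertions follow from Bertini's theorem, applied to the birational contraction defined by $L$. The differential $d\pi$ vanishes at only finitely many points, since no curve is contracted. So $\tC$ lies in the open set $Y^\circ$ on which $Y$ is smooth, $\pi$ is defined, $d\pi\neq0$, and the contraction is an isomorphism. For our $n$, each subscheme of $Y^\circ$ of length at most $4$ imposes independent conditions on $|nL|$. Consider the following subschemes of $Y^\circ$:
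\begin{itemize}
\item the kernel direction of $d\pi$ at a ramification point;
\item two points of a fibre of $\pi$, one of them a ramification point;
\item three points of a fibre;
\item two tangent directions with the same image, at distinct unramified points.
\end{itemize}
They have lengths $2,2,3,4$ and move in families of dimensions at most $1,1,2,3$. Hence a general $\tC$ contains none of them. So $\pi|_{\tC}$ is a birational immersion whose image has only nodes.
\end{proof}

\subsection{Proof of the Non--smoothness Theorem}
By \cite{CDMR}, there is no plane curve of degree $d$ with ten general $m$--fold points if $d/m<117/37$. Hence $-K$ is not pseudo--effective for $r=10$, and therefore not for any $r\geq10$. By duality there is an ample $D$ with $K\cdot D>0$.

{\em Step 1.} Given such a $D$, replace it by a multiple for which $D$, $D-K$ and $D-2K$ are very ample. Let $W\subset\overline{\ko_X(K)}$ be the total space of $K$. For general $a_j\in H^0(D-jK)$ put
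$$Y=\{a_0z^2+a_1uz+a_2u^2=0\}\subset\overline{\ko_X(K)}.$$
This is a general member of an ample base--point--free system, so it is smooth and irreducible. The $a_j$ have no common zero. Hence $\pi:Y\to X$ is a finite double cover, branched along a curve of $|2(D-K)|$, and $K_Y=\pi^*D$.

The curves $A=Y\cap\{u=0\}$ and $B=Y\cap\{z=0\}$ are smooth, irreducible and disjoint, and $A-B\sim\pi^*K$. Thus $A^2=K\cdot D>0$, so $A$ is big and semi--ample (\cite{Laz}, Example 1.2.30). By Lemma \ref{proj}, a general $\tC\in|nA|$ is the normalization of a nodal curve $C\in|nD|$. It misses $B$, so $\tC\subset W$ and $\varphi^*K=\ko_{\tC}(A)$. Hence $C$ is obstructed.

{\em Step 2.} By the Kawamata--Viehweg theorem, $H^1(Y,(1-n)A)=0$ for $n\geq2$. So $H^0(\varphi^*K)=H^0(Y,A)$. This space has dimension $1$, because $\ko_B(A)$ is trivial and $A-B\sim\pi^*K$ is not effective. By Proposition \ref{def}, the tangent space of $V$ at $C$ has dimension $v+1$. For large $n$ we have $\dim|C|=v+k$. So the germ $(V,C)$ is defined by a single equation in a smooth germ of dimension $v+1$.

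{\em Step 3.} We bound the dimension of the locus $\Sigma\subset(V,C)$ of obstructed curves, following the pattern of \cite{ChS}, Proposition 4.2. By semicontinuity, $h^0(\varphi^*K)=1$ along $\Sigma$. By Grauert's theorem, the section of $\varphi^*K$ extends to the normalizations of the curves in $\Sigma$. Its graphs are pairwise distinct deformations of $\tC$ in $W$. Hence $\dim\Sigma\leq h^0(\kn_{\tC/W})$.

Since $K_W$ is trivial, adjunction gives the exact sequence
$$0\to\omega_{\tC}(-K_Y)\to\kn_{\tC/W}\to\ko_{\tC}(K_Y)\to0.$$
By Riemann--Roch,
$$\dim\Sigma\leq g-1-nD^2+2h^0(\ko_{\tC}(K_Y))=v-nD\cdot(D-K)+2h^0(\ko_{\tC}(K_Y)).$$
Now $h^0(\ko_{\tC}(K_Y))\leq h^0(Y,K_Y)+h^1(Y,nA)$. If $c$ is the contraction defined by $A$, then $h^1(Y,nA)=h^0(R^1c_*\ko_Y)$ for large divisible $n$, and this number does not depend on $n$. As $D\cdot(D-K)>0$, we get $\dim\Sigma\leq v-2$ for such $n$.

Therefore the equation in Step 2 is not zero. So $(V,C)$ is a hypersurface of dimension $v$, smooth in codimension one, and hence normal. Its embedding dimension is $v+1$, so it is singular.\qed

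\section{Optimality}

\subsection{Formulation of the result}
For rational $t>0$, let $g_m$ be the largest genus of an obstructed curve in $|tmE_0-mE|$, with $g_m=0$ if there is none. Put
$$g(r,t)=\limsup_{m\to\infty}\,g_m/m^2,$$
where $m$ runs through the positive integers for which $tm$ is integral. For $t>r/3$ there are no obstructed curves.

\begin{theorem}[Optimality Theorem]\label{D}
There is an $r_0$ such that, for all $r\geq r_0$ and all rational $t$ with $3\sqrt r\leq t<r/3$,
$$\frac{t(2r-3t)}{2\sqrt{6r}}-r\;\leq\;g(r,t)\;\leq\;\frac{t(2r-3t)}{2\sqrt{6r}-3}.$$
\end{theorem}

The upper bound is the limit of (\ref{fine}), divided by $m^2$. The ratio of the two bounds tends to $1$ as $t/\sqrt r\to\infty$, so (\ref{fine}) is asymptotically exact in this whole range. Taking $t=[r^{3/4}]$, we obtain:

\begin{corollary}
Let $0<c<\frac16$ and let $c'$ be arbitrary. Then the condition $g\geq d\sqrt{c\sum(d_i+c')^2}$ does not imply T--smoothness.
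\end{corollary}

Section 1 indicates where to look for extremal curves: on a surface $\Phi=0$ for which $\Phi(x,0)=0$ is a curve of least degree with double points at the $p_i$. Our curves have to avoid the strict transform of this curve. The main task is therefore to find a big semi--ample divisor which is trivial on it.

\subsection{Two auxiliary plane curves}
From now on $r$ is large. Let $e$ be the least positive integer with $e(e+3)\geq6r$, and put
$$\lambda=e-12,\qquad N=[\lambda e/2],\qquad\gamma=\tfrac12(e-1)(e-2)-r.$$
Then $e\leq\sqrt{6r}$. Up to terms $O(e)$ we have $r=e^2/6$, $\gamma=e^2/3$ and $N=e^2/2$.

\begin{lemma}\label{b}
There is an irreducible plane curve $b=0$ of degree $e$ with nodes at $p_1,\ldots,p_r$, no other singularities, and the following property. Let $B$ be its normalization, $\Delta\subset B$ the preimage of the nodes, and $\kl=\ko_B(2\Delta-6H)$. Then $H^1(B,\kl^j)=0$ for all $j\geq1$.
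\end{lemma}

\begin{proof}
For $j\geq2$ we have $\deg\kl^j=j(4r-6e)>2\gamma-2$. For $j=1$, since $\omega_B=\ko_B((e-3)H-\Delta)$, we need
\begin{equation}\label{van}
H^0(B,(e+3)H-3\Delta)=0.
\end{equation}
The variety of irreducible plane curves of degree $e$ with $r$ nodes is irreducible \cite{Ha2}. As $3r\leq e(e+3)/2$, $\gamma\geq0$ and $(e,r)\neq(6,9)$, the nodes of its general member are general points \cite{ArC}. So it suffices to verify (\ref{van}) for one member.

Divide $e$ general lines into four groups of sizes
$$(e_1,e_2,e_3,e_4)=(0.4,\,0.3,\,0.15,\,0.15)\,e+O(1).$$
The number of nodes formed within the groups is $0.1475\,e^2+O(e)<r$. The graph whose edges are the remaining nodes is connected; fix a spanning tree of it. Mark $r$ nodes, including all nodes within the groups and no edge of the tree. The partial normalization $B_0$ at the marked nodes is connected.

Suppose that a line of the $j$--th group has $x$ marked nodes in common with lines of other groups. On this component of $B_0$, the bundle $(e+3)H-3\Delta$ has degree $e-3e_j+6-3x$. The component meets those of the earlier groups in at least $e_1+\ldots+e_{j-1}-x$ points. The second number exceeds the first: up to $O(1)$, the values of $e-3e_j$ are $(-0.2,\,0.1,\,0.55,\,0.55)\,e$, and those of $e_1+\ldots+e_{j-1}$ are $(0,\,0.4,\,0.7,\,0.85)\,e$. By induction on $j$, every section on $B_0$ vanishes.

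By Severi's theorem we can smooth the unmarked nodes and keep the marked ones. The resulting curves are irreducible, and their normalizations specialize to $B_0$. So (\ref{van}) follows by semicontinuity.
\end{proof}

We fix such a curve $b$. The density argument in the next proof is modelled on M.~Green's argument for Noether--Lefschetz loci (see \cite{Voi}, \S5.3.4).

\begin{lemma}\label{ell}
Let $\tau\in\Pic(B)\otimes\Q$ have degree $N$. Then there are a smooth plane curve $\ell$ of degree $\lambda$, meeting $b$ in $\lambda e$ distinct points, and a partition $\ell\cap b=Z_1\sqcup Z_2$ with $\#Z_1=N$, such that
\begin{enumerate}
\item[(a)] for $j=1,2$, the bundle $\ko_\ell(Z_j-6H)$ has a section $a_j$ without zeros on $Z_j$;
\item[(b)] the class of $Z_1$ in $\Pic(B)\otimes\Q$ is $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1.} We show that (a) holds for all $\ell$ in a dense open set and all partitions with $\#Z_1=N$. For general $\ell$, the set $\ell\cap b$ is in uniform position. By B\'ezout's theorem, no non--zero section of $\ko_\ell(\lambda+3)$ vanishes on it. Since
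$$h^0(\ko_\ell(\lambda+3))=\lambda(\lambda+9)/2\leq N-1,$$
the same is true of $Z_j\setminus\{x\}$ for each $x\in Z_j$. By duality, $H^1(\ko_\ell(Z_j-x-6H))=0$. So no $x\in Z_j$ is a base point of $\ko_\ell(Z_j-6H)$, and (a) follows.

{\em Step 2.} We have $\lambda<e$ and $\dim|\ko_{\P^2}(\lambda)|\geq\gamma$. Hence $\gamma$ general points of $B$ impose independent conditions both on $H^0(\omega_B)$ and on forms of degree $\lambda$. The pairs consisting of such a $\gamma$--tuple and a curve $\ell$ through it form a variety of dimension $\dim|\ko_{\P^2}(\lambda)|$, which is quasi--finite over $|\ko_{\P^2}(\lambda)|$. So for general $\ell$, the set $\ell\cap b$ contains such a $\gamma$--tuple $I_0$. Fix this $\ell$, and a $\gamma$--dimensional space $U$ of forms of degree $\lambda$ on which $I_0$ imposes independent conditions.

When $\ell$ moves in a small analytic neighbourhood, each subset $Z\subset\ell\cap b$ moves with it. This defines a holomorphic map to $\Pic^{\#Z}(B)$. Its differential, restricted to $U$, is the pairing
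$$\beta_Z:U\times H^0(\omega_B)\to\C,\qquad(f,\omega)\mapsto-\sum_{x\in Z}\Res_x\frac{f\omega}{\ell}.$$
Each summand is a non--zero multiple of $f(x)\omega(x)$. Hence $\det\beta_{I_0}\neq0$, and by the Cauchy--Binet formula
$$\det\beta_Z=\sum_{I\subset Z,\ \#I=\gamma}\det\beta_I.$$
The inclusion matrix of the $\gamma$--subsets versus the $N$--subsets of an $n$--element set has rank $\binom n\gamma$ whenever $\gamma\leq N\leq n-\gamma$ \cite{Got}. This applies with $n=\lambda e$. So $\det\beta_Z\neq0$ for some $Z$ with $N$ elements.

For this $Z$ the map to $\Pic^N(B)$ is a submersion near $\ell$. The line bundles with class $\tau$ form a coset of the torsion subgroup, which is dense in $\Pic^N(B)$. So a nearby curve, with the corresponding subset $Z_1$, satisfies both (a) and (b).
\end{proof}

\subsection{Proof of the Optimality Theorem}
Only the lower bound remains to be proved. In Steps 1 and 2 the class $\tau$ is arbitrary; it will be chosen in Step 3.

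{\em Step 1. A double plane.} Take $\ell$, $Z_j$, $a_j$ from Lemma \ref{ell}. Write $b|_\ell=b_1b_2$, where $b_j\in H^0(\ko_\ell(Z_j))$ has divisor $Z_j$. Extend $a_1a_2$ and $a_1b_2+a_2b_1$ to plane forms $c_0$ and $c_1$, of degrees $\lambda$ and $\lambda+6$. Put
$$Y_0=\{c_0u^2+c_1uz+bz^2=0\}\subset\overline{\ko_{\P^2}(6)}.$$
Over $\ell$ the equation factors, and defines the two sections $G_j=\{a_ju+b_jz=0\}$. We have $G_j\cap\{u=0\}=Z_j$. So $G_1\neq G_2$, and $u\neq0$ on $G_1\cap G_2$. This intersection is defined by $a_1b_2-a_2b_1$ and has length $\lambda(\lambda+6)$.

We are free to add $\ell u(q_0u+q_1z)$ to the equation, with a constant $q_0$ and a sextic $q_1$, and we choose these generally. Then $c_1(p_i)\neq0$, and $c_0,c_1,b$ have no common zero outside $\ell$. They have none on $\ell$ either, by (a). So $Y_0\to\P^2$ is finite of degree $2$.

By Bertini's theorem, $Y_0$ is smooth where $\ell u\neq0$. It is smooth along $u=0$, because $c_1$ does not vanish at the singular points of $b$. Over $\ell$ it is smooth outside $G_1\cap G_2$. At the finitely many points of $G_1\cap G_2$, the term $u(q_0u+q_1z)\,d\ell$ makes the differential of the equation non--zero. So $Y_0$ is smooth. It is an ample divisor, hence irreducible.

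{\em Step 2. Intersection numbers.} Let $Y_1$ be the blow--up of $Y_0$ at the $r$ points over $p_1,\ldots,p_r$ with $u=0$. Denote the exceptional curves by $F_i$ and put $F=\sum F_i$. Let $S$, $A$ and $G$ be the pull--backs to $Y_1$ of $\{u=0\}$, $\{z=0\}$ and $G_1$. The strict transform of $\{u=0\}$ is the curve $B$ of Lemma \ref{b}, and
$$S=B+2F\sim6H+A,\qquad S\cap A=\emptyset,\qquad\ko_B(-B)=\kl.$$
The divisor $S$ is nef, and $H$ has positive degree on all curves except the $F_i$. The following numbers do not depend on $\tau$:
\begin{gather*}
H^2=2,\quad H\cdot S=H\cdot B=e,\quad S\cdot B=6e,\quad B^2=6e-4r<0,\quad B\cdot F_i=2,\\
G\cdot H=\lambda,\quad G\cdot S=G\cdot B=N,\quad G\cdot F_i=0,\quad G^2=-6\lambda.
\end{gather*}
For the last one, use $G_1+G_2\sim\lambda H$.

{\em Step 3. A semi--ample divisor.} For small rational $\varepsilon>0$ put
$$D=\alpha H+\beta S+B+\varepsilon G,$$
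where $\alpha,\beta\in\Q$ are determined by $D\cdot B=0$ and $D\cdot H=2t$, that is, by
$$e(\alpha+6\beta+6)+\varepsilon N=4r,\qquad2\alpha+e(\beta+1)+\varepsilon\lambda=2t.$$
As $\varepsilon\to0$,
$$\alpha\to\frac{4r-12t}\lambda,\qquad\beta\to\frac{2t-8r/e}\lambda-1.$$
The first limit is positive because $t<r/3$. The second is positive because $2t\geq6\sqrt r$, whereas $\lambda+8r/e=\frac{14}{\sqrt6}\sqrt r+O(1)$. So we may assume $\alpha>6\varepsilon$ and $\beta>0$. We have $D\cdot F_i=2$ and $D\cdot S=4r$. Hence
$$D^2=2t\alpha+4r\beta+\varepsilon D\cdot G\;\longrightarrow\;\frac{8t(2r-3t)}\lambda-\frac{32r^2}{e\lambda}-4r.$$
Since $\lambda<\sqrt{6r}$ and $e\lambda=6r+O(\sqrt r)$, we can fix $\varepsilon$ so small that
\begin{equation}\label{vol}
\frac{D^2}{16}>\frac{t(2r-3t)}{2\sqrt{6r}}-r.
\end{equation}
Now perform Steps 1 and 2 with
$$\tau=\varepsilon^{-1}\big(2\Delta-(\alpha+6\beta+6)H\big),$$
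which has degree $N$. Then $D|_B=(\alpha+6\beta+6)H-2\Delta+\varepsilon Z_1$ is zero in $\Pic(B)\otimes\Q$.

The effective $\Q$--divisor $D-\frac12B$ has degree $-\frac12B^2>0$ on $B$, degree $1$ on each $F_i$, and degree at least $\lambda(\alpha-6\varepsilon)>0$ on $G$. On any other curve its degree is at least that of $\alpha H$. By Nakai's criterion it is ample. So for large divisible $n$, the bundle $\ko_B(nD)$ is trivial, and $nD-\frac n2B$ is base--point--free with vanishing $H^1$. Consider the exact sequences
$$0\to\ko_{Y_1}(nD-(j+1)B)\to\ko_{Y_1}(nD-jB)\to\kl^j\to0.$$
By Lemma \ref{b} and descending induction on $j$, we get $H^1(nD-B)=0$. Hence $nD$ has a section without zeros on $B$. It has no base points outside $B$ either. Thus $D$ is big and semi--ample.

{\em Step 4. The obstructed curves.} The meromorphic section $u/z$ of $\ko_{Y_1}(6H)$ has divisor $B+2F-A$. Let $\rho:Y\to Y_1$ be the normal double cover defined by $w=\sqrt{u/z}$. It is irreducible, being branched along $B$.

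Since $c_1(p_i)\neq0$, the map $Y_0\to\P^2$ is \'etale at the blown--up points. So the induced map $Y_1\dashrightarrow X$ is a local isomorphism along $F_i$ and takes $F_i$ onto $E_i$. It contracts no curve, and it is undefined only at the second point of $Y_0$ over each $p_i$.

Apply Lemma \ref{proj} to $Y\dashrightarrow X$ and a multiple of $\rho^*D$. A general $\tC\in|n\rho^*D|$ is the normalization of an irreducible nodal curve $C\subset X$, and $\varphi^*E_i=\rho^*F_i|_{\tC}$. The curve $C$ has degree $4nt$, and all its multiplicities are equal to $m=4n$. As $\tC$ misses $\rho^{-1}(B)$, the meromorphic section $w$ of $\ko_{\tC}(3H)$ has divisor at most $\varphi^*E$. So $1/w\in H^0(\varphi^*K)$, and $C$ is obstructed. By adjunction its genus is
$$g=n^2D^2+O(n)=\frac{D^2}{16}\,m^2+O(m).$$
Together with (\ref{vol}), this proves the lower bound.\qed

\begin{remark}
The curves just constructed are obstructed, but we have not determined the dimension of $V$ at them. We also leave open whether $V$ can have a component of more than the expected dimension. Such a component would consist of obstructed curves, so it would have to violate the conditions of Theorems \ref{A} and \ref{B}.
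\end{remark}

\end{document}
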